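# A short proof of Cuypers' characterization of the hyperbolic lines of polar spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuypers characterized geometries of hyperbolic lines in polar spaces by conditions on their planes. We give a short, self-contained proof of his theorem. The main step, the one-or-all axiom, follows from one explicit construction on a path with four vertices and from the fact that the collinearity graph has no non-trivial module.

## 1. Introduction

### Definitions and statement

Let $\Pi=(P,L)$ be a *partial linear space*: lines are sets of at least two points, and two distinct points lie on at most one line. We assume $|P|\ge 2$. Nothing is assumed to be finite.

Write $x\sim y$ if $x$ and $y$ are distinct and lie on a line, and denote this line by $xy$. Otherwise write $x\perp y$ and call $x$ and $y$ *perpendicular*. In particular, $x\perp x$. The set of points perpendicular to $x$ is $x^\perp$, and $X^\perp=\bigcap_{x\in X}x^\perp$. The space is *connected* if the graph $(P,\sim)$ is connected, and *co-connected* if $(P,\perp)$ is connected.

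A *subspace* is a set of points containing every line that it meets at least twice. The smallest subspace containing $X$ is denoted by $\langle X\rangle$. A *plane* is a subspace generated by two intersecting lines. A plane $\pi$ is *transversal* if, for each line $\ell\subseteq\pi$, the sets $x^\perp\cap\pi$ with $x\in\ell$ partition $\pi$. These sets are the *transversals* of $\pi$. By "a transversal" we mean a transversal of some transversal plane.

A *polar space* is a partial linear space in which a point off a line is collinear with exactly one or with all of its points. It is *non-degenerate* if no point is collinear with all others, and it has *rank at least 2* if it has a line. Its collinearity graph is a *polar graph*. If that graph is $(P,\perp)$, its *hyperbolic lines* are the sets $\{x,y\}^{\perp\perp}$ with $x\not\perp y$.

**Theorem** (Cuypers [1, Main Theorem 1.1]). *Let $\Pi=(P,L)$ be a connected and co-connected partial linear space such that:*

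- **(a)** *every line has at least 4 points;*
- **(b)** *$x^\perp\subseteq y^\perp$ implies $x=y$;*
- **(c)** *any three distinct points with $x\sim z\sim y$ and $x\perp y$ generate a transversal plane;*
- **(d)** *for each point $x$ and transversal plane $\pi$, the set $x^\perp\cap\pi$ is empty, a point, a line, a transversal of $\pi$, or $\pi$ itself.*

*Then $(P,\perp)$ is a non-degenerate polar graph of rank at least 2. If, moreover,*

- **(e)** *$h=h^{\perp\perp}$ for all $h\in L$,*

*then $L$ is the set of hyperbolic lines of this polar graph.*

The alternative "$\pi$ itself" in (d) is omitted in [1, 1.1], but is present in [1, Setting 3.1], where the proof begins. Allowing it only weakens the hypothesis, so both formulations are covered here.

### Previous work

Hall [6] and Cuypers [2] characterized the hyperbolic lines of symplectic spaces. The general theorem is proved in [1], which also describes its applications to transvection groups, Lie algebras and local recognition of graphs. I know of no other proof in this generality.

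The difficulty lies in the following statement [1, 4.2].

> If $x\sim z\sim y$, $x\perp y$ and $x\ne y$, then some transversal contains $x$, $y$ and a point perpendicular to $z$.

Apart from elementary facts, one of them quoted from [3], its proof in [1] rests on five auxiliary results:

- connected subspaces have diameter at most 2 (3.5);
- a lemma on how $p^\perp\cap\pi$ varies as $p$ moves along a line meeting $\pi$ (3.6);
- a reciprocity lemma for two transversal planes (3.7);
- the graph $(P,\perp)$ has diameter at most 2 (3.8);
- each subspace $x^\perp\setminus\{x\}$ is connected (4.1).

The statement is then obtained by a further construction and a case distinction.

### What is new

The theorem is Cuypers'. The contribution of this note is a simpler proof, which needs none of those five results.

Lemma 1 proves the displayed statement when $x,z,y$ extends to an induced path on four points. This is the first case of [1, 4.2], and, as there, the required point is found in a second plane through $x$ and $y$. Our construction is direct and uses only (a) and (c).

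The passage to the general case is new. Lemma 2 shows that the collinearity graph has no non-trivial module, and Lemma 3 shows that a counterexample would produce one. The device in Lemma 3 comes from Gallai's work on comparability graphs [4], where the vertices covered by a class of mutually forcing edges form a module. See [5] for a survey of modules.

The construction of the singular lines in Section 4 follows [1, 4.3–4.5], except that one use of (b) replaces the appeal to [1, 3.5 and 4.1]. All references are for credit only: no outside result is used below.

## 2. Three elementary facts

Assume the hypotheses of the theorem, apart from (e). A *wedge* is a triple $(x,z,y)$ of distinct points with $x\sim z\sim y$ and $x\perp y$.

By definition, *inside a transversal plane, each point is perpendicular to exactly one point of each line*. In particular, no point of the plane is perpendicular to two collinear points of the plane. So $\perp$ is an equivalence relation on the plane. Its classes are the transversals, and each line of the plane meets each class exactly once.

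**(F1)** *A point perpendicular to two points of a line is perpendicular to the whole line.*

Suppose that $a,b\in\ell$ with $p\perp a$ and $p\sim b$. Either $p=a$, or $(p,b,a)$ is a wedge, in which case $p$ and $\ell$ lie in a transversal plane by (c). In both cases $a$ is the only point of $\ell$ perpendicular to $p$.

**(F2)** *A point perpendicular to two points of a transversal is perpendicular to the whole transversal.*

Let $T$ be a transversal of $\pi$. Of the sets listed in (d), only $T$ and $\pi$ contain two points of $T$.

**(F3)** *If $(x,z,y)$ is a wedge, then some transversal contains $x$, $y$ and a third point.*

Work in the transversal plane $\langle x,z,y\rangle$. Choose $a\in zx\setminus\{z,x\}$. Only one point of $zy$ is perpendicular to $a$, so by (a) there is $b\in zy\setminus\{z,y\}$ with $b\sim a$. The line $ab$ contains neither $x$ nor $y$, and it meets the transversal containing them.

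## 3. Every wedge is good

Call a wedge $(x,z,y)$ *good* if some transversal contains $x$, $y$ and a point perpendicular to $z$. This condition is symmetric in $x$ and $y$.

**Lemma 1.** *Let $(x,z,y)$ be a wedge. If there is a point $u$ with $u\perp x$, $u\perp z$ and $u\sim y$, then the wedge is good.*

*Proof.* Choose $s\in yz\setminus\{y,z\}$. Each of $u$ and $x$ is perpendicular to exactly one of $y,z$, so (F1) gives $u\sim s$ and $x\sim s$. By (a) and (F1), we can choose $q\in us\setminus\{u,s\}$ with $q\sim y$. Since $x\perp u$ and $x\sim s$, (F1) gives $x\sim q$. Thus
$$\pi=\langle z,y,u\rangle\qquad\text{and}\qquad\sigma=\langle x,q,y\rangle$$
are transversal planes. As $s,q\in\pi$, both planes contain the line $yq$.

In $\pi$, let $u'$ and $s'$ be the points of $yq$ perpendicular to $u$ and $s$, respectively. Then $u'\ne y$ because $u\sim y$, and $s'\ne q$ because $s\sim q$.

Now work in $\sigma$. The only point of $yq$ perpendicular to $x$ is $y$, so $x\sim u'$. Let $p$ be the point of $xu'$ perpendicular to $q$. The only point of $yq$ perpendicular to $p$ is $q$, so $p\sim s'$. Let $r$ be the point of $ps'$ perpendicular to $y$.

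Apply (F1) to the lines $xu'$, $uq$, $ps'$ and $sy$ in turn:
$$
\begin{aligned}
u\perp x,u'&\ \Longrightarrow\ u\perp p,\\
p\perp u,q&\ \Longrightarrow\ p\perp s,\\
s\perp p,s'&\ \Longrightarrow\ s\perp r,\\
r\perp s,y&\ \Longrightarrow\ r\perp z.
\end{aligned}
$$
The transversal $y^\perp\cap\sigma$ contains $x$, $y$ and $r$. ∎

A *module* is a non-empty set $M\subseteq P$ such that every point outside $M$ is perpendicular to all or to none of the points of $M$.

**Lemma 2.** *Every module $M\ne P$ consists of a single point.*

*Proof.* Put $A=M^\perp\setminus M$, so that $m^\perp\subseteq M\cup A$ for all $m\in M$. Since $\Pi$ is co-connected, $A\neq\emptyset$. Since $\Pi$ is connected, some $a\in A$ is collinear with some $b\notin A$. Then $b\notin M$, and so $b$ is collinear with every point of $M$.

Fix $x\in M$. By (F3) applied to the wedge $(x,b,a)$, some transversal contains $x$, $a$ and a third point $x'$. Note that $x'\in x^\perp\subseteq M\cup A$.

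- If $x'\in M$, every point of $A$ is perpendicular to $x$ and $x'$, hence to $a$ by (F2). So $M\cup A\subseteq a^\perp$.
- If $x'\in A$, every point of $M$ is perpendicular to $a$ and $x'$, hence to $x$ by (F2). So $M\cup A\subseteq x^\perp$.

In either case there is a point $c$ such that $m^\perp\subseteq M\cup A\subseteq c^\perp$ for all $m\in M$. By (b), $M=\{c\}$. ∎

**Lemma 3.** *Every wedge is good.*

*Proof.* Fix $z$. Define a graph $\Gamma$ on the points collinear with $z$ by joining $x$ and $y$ when $(x,z,y)$ is a wedge that is not good. We must show that $\Gamma$ has no edges. We claim:

$(*)$ *If $\{x,y\}$ is an edge of $\Gamma$, and $v\perp x$ but $v\sim y$, then $\{x,v\}$ is an edge of $\Gamma$.*

Indeed, $v\sim z$, since otherwise Lemma 1 with $u=v$ would make $(x,z,y)$ good. So $(x,z,v)$ is a wedge. Suppose it is good, so that some transversal contains $x$, $v$ and a point $u\perp z$. Then $u\perp x$ and $u\ne x$. Since $y\perp x$ and $y\sim v$, (F2) gives $y\sim u$. Again Lemma 1 makes $(x,z,y)$ good, a contradiction. This proves $(*)$.

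Let $M$ be a connected component of $\Gamma$. By $(*)$, a point of $P\setminus M$ perpendicular to one end of an edge in $M$ is also perpendicular to the other end. Hence $M$ is a module. As $z\notin M$, Lemma 2 shows that $M$ is a single point. ∎

## 4. The polar space

Lemma 3 gives the following replacement property.

**(R)** *If $x\perp y$, $x\ne y$ and $x\sim z$, then there is a point $r\perp z$ with $\{x,r\}^\perp=\{x,y\}^\perp$.*

If $y\perp z$, take $r=y$. Otherwise, by Lemma 3, some transversal $T$ contains $x$, $y$ and a point $r\perp z$. Then $r\ne x$, and both sets equal $T^\perp$ by (F2).

A *singular line* is a set $\{x,y\}^{\perp\perp}$ with $x\perp y$ and $x\ne y$. It contains $x$ and $y$. It is contained in $\{x,y\}^\perp$, because $x,y\in\{x,y\}^\perp$, and so its points are pairwise perpendicular.

**Lemma 4.** *If $w\ne x$ lies on the singular line $\{x,y\}^{\perp\perp}$, then $\{x,w\}^\perp=\{x,y\}^\perp$.*

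*Proof.* By assumption, $\{x,y\}^\perp\subseteq\{x,w\}^\perp$. Suppose that some $v\in\{x,w\}^\perp$ satisfies $v\sim y$. Then $v\ne w$, since $w\perp y$. By (b), there is a point $u$ with $u\perp x$ and $u\sim w$.

Apply (R) to $(w,v,u)$ to get $t\perp u$ with $\{w,t\}^\perp=\{w,v\}^\perp$. This set contains $x$ and $w$ but not $y$. Hence $t\perp x$, $t\perp w$ and, as $w\perp y$, also $t\sim y$. Moreover $t\ne u$, since $u\sim w$.

Apply (R) to $(t,u,y)$ to get $s\perp y$ with $\{t,s\}^\perp=\{t,u\}^\perp$. This set contains $x$, so $s\in\{x,y\}^\perp\subseteq w^\perp$. But then $w\in\{t,s\}^\perp=\{t,u\}^\perp$, contradicting $u\sim w$. ∎

**Proof of the theorem.** Two distinct points lie on a singular line if and only if they are perpendicular. We show that $P$ with the singular lines is a polar space.

Let $w,w'$ be distinct points of a singular line $\lambda=\{x,y\}^{\perp\perp}$, labelled so that $w\ne x$. Two applications of Lemma 4 give
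$$\{x,y\}^\perp=\{x,w\}^\perp=\{w,w'\}^\perp .$$
Thus $\lambda=\{w,w'\}^{\perp\perp}$, so two distinct points lie on at most one singular line. The same equality shows that a point perpendicular to two points of $\lambda$ is perpendicular to all of $\lambda$. Finally, every point $z$ is perpendicular to some point of $\lambda$: either $z\perp x$, or (R) gives $r\perp z$ with $r\in\{x,r\}^{\perp\perp}=\lambda$.

So $(P,\perp)$ is a polar graph. It is non-degenerate, because $y^\perp=P$ would force $P=\{y\}$ by (b). By co-connectedness there is a singular line, so the rank is at least 2.

Now assume (e). If $x\sim y$ and $h=xy$, then $\{x,y\}^\perp=h^\perp$ by (F1). Therefore $\{x,y\}^{\perp\perp}=h^{\perp\perp}=h$, and the hyperbolic lines are exactly the members of $L$. ∎
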